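\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\title{Lengths of generalized fractions:\\ uniform comparison, polynomiality and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a system of parameters $x$ of a $d$-dimensional module $M$, put $I=\ell(M/xM)-e(x;M)$ and $J=e(x;M)-\ell(M/(x)^{\lim}_M)$. Morales and Quy proved that $I\le 2^{d-2}J$ when $M$ is unmixed and $x$ is a $C$-system of parameters. For unmixed $M$ we prove that $I$ and $J$ agree up to a constant factor uniformly over \emph{all} systems of parameters, and we determine their common order of magnitude. For $dd$-sequences, which include the $C$-systems, we replace $2^{d-2}$ by the optimal constant $d-1$, and by the optimal constant $(d-k)/k$ under Serre's condition $(S_k)$. We also show that, on the powers of a $dd$-sequence, $J$ is an explicit polynomial in the exponents. This answers a question of Morales and Quy.
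\end{abstract}

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring and $M$ a finitely generated $R$-module of dimension $d\ge1$. For a system of parameters $x=x_1,\dots,x_d$ of $M$, set
\[
(x)^{\lim}_M=\bigcup_{t\ge1}\bigl((x_1^{t+1},\dots,x_d^{t+1})M:_M(x_1\cdots x_d)^t\bigr).
\]
Then $M/(x)^{\lim}_M$ is the image of the natural map $M/xM\to H^d_\m(M)$. It is isomorphic to the module of generalized fractions $M(1/(x_1,\dots,x_d,1))$ of Sharp and Hamieh \cite{SH}. Put
\[
I_M(x)=\ell(M/xM)-e(x;M),\qquad J_M(x)=e(x;M)-\ell\bigl(M/(x)^{\lim}_M\bigr).
\]
For $n\in\mathbb Z_{>0}^d$ write $x^n=x_1^{n_1},\dots,x_d^{n_d}$. The least degrees of polynomials in $n$ bounding $I_M(x^n)$ and $J_M(x^n)$ from above are denoted by $p(M)$ and $pf(M)$.

These numbers do not change under completion, so \textbf{we assume that $R$ is complete}. Let $\ol M$ be the quotient of $M$ by its largest submodule of dimension less than $d$. We call $M$ \emph{unmixed} if $M=\ol M$. Over a quotient of a Cohen--Macaulay ring, which is the setting of \cite{MQ}, unmixedness is preserved by completion.

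The system $x$ is a \emph{$dd$-sequence} on $M$ \cite{CC} if $x_1^{n_1},\dots,x_i^{n_i}$ is a $d$-sequence on $M/(x_{i+1}^{n_{i+1}},\dots,x_d^{n_d})M$ for all $i$ and $n$. Such systems always exist. They include the $p$-standard systems and the $C$-systems of parameters; see \cite[Section 2]{MQ}. We call a function of $n$ a \emph{flag polynomial} if it has the form $\sum_{i=0}^{d-1}c_i\,n_1\cdots n_i$ on all of $\mathbb Z_{>0}^d$. By \cite[Theorem 1.2 and Corollary 3.6]{CC},
\begin{equation}\label{eq:CC}
x\text{ is a $dd$-sequence on }M\iff I_M(x^n)\text{ is a flag polynomial.}
\end{equation}

\subsection*{Previous results}

Morales and Quy \cite[Proposition 3.6 and Theorem 3.7]{MQ} proved that
\begin{equation}\label{eq:MQ}
I_M(x)\le 2^{d-2}J_M(x)\qquad\text{if $M$ is unmixed and $x$ is a $C$-system},
\end{equation}
and deduced that $pf(M)=p(M)$ for unmixed $M$.

For arbitrary systems of parameters of an unmixed ring, it is known that $J$ vanishes only if the ring is Cohen--Macaulay, that is, only if $I$ vanishes. See Cuong--Nhan \cite{CN} and Ma--Quy--Smirnov \cite[Theorem 9]{MQS}. Cuong and Quy \cite[Theorem 1.5]{CQ} computed $J$ for unmixed rings of dimension two. Klein, Ma, Quy, Smirnov and Yao \cite{K} compared $\ell(M/xM)$ with $e(x;M)$ uniformly in $x$. Their result bounds $I$ from above by a multiple of $e(x;M)$.

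In general $J_M(x^n)$ is not a polynomial, even for large $n$ \cite{CMN}. Morales and Quy ask whether it is a polynomial for large $n$ when $M$ is unmixed and $x$ is a $C$-system \cite[Question 3.10]{MQ}. This holds for generalized Cohen--Macaulay modules \cite{CHL}. As noted in \cite{MQ}, work of Cuong and Minh settles the case $pf(M)\le1$. I know of no earlier answer in general, and of no improvement of \eqref{eq:MQ}.

\subsection*{New results}

The first theorem removes every hypothesis on the system of parameters. Put
\[
\fc(M)=\bigcap_{i<d}\Ann H^i_\m(M).
\]
For unmixed $M$ this ideal defines the non-Cohen--Macaulay locus.

\begin{mainthm}\label{A}
Let $M$ be unmixed. There is a constant $C$, depending only on $M$, such that for every system of parameters $x$ of $M$, each of the three numbers
\[
I_M(x),\qquad J_M(x),\qquad \ell\bigl(R/(\fc(M)+(x))\bigr)
\]
is at most $C$ times each of the others.
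\end{mainthm}

Applied to the powers of any one system of parameters, Theorem \ref{A} gives $pf(M)=p(M)$. It also contains the Cohen--Macaulay criterion quoted above. Since $J_M=J_{\ol M}$, it gives the order of magnitude of $J_M(x)$ for every $M$. The constant cannot be chosen to depend only on $d$ (Example \ref{ex:arbitrary}).

The second theorem answers \cite[Question 3.10]{MQ} for all exponents, for all $dd$-sequences, and without unmixedness. To state it, let $F$ be a nonempty subset of $\{1,\dots,d\}$, and put $i=\min F$ and $\Gamma=F\setminus\{i\}$. Let $W(F)$ be the image of
\[
\Bigl(\prod_{s\in\Gamma}x_s\Bigr)\cdot\Bigl(\bigl(\textstyle\sum_{s\in\Gamma}x_sM\bigr):_M x_i\Bigr)
\qquad\text{in}\qquad M/\textstyle\sum_{s\in\Gamma}x_s^2M .
\]
For a $dd$-sequence $x$ define
\[
u_F=e(x_1,\dots,x_{i-1};W(F))\ge0,\qquad n_F=n_1\cdots n_{i-1}.
\]
Let $\rho(F)$ be the largest $r\ge0$ such that $\{d-r+1,\dots,d\}\subseteq\Gamma$.

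\begin{mainthm}\label{B}
Let $x$ be a system of parameters of $M$.
\begin{enumerate}
\item[(1)] If $x$ is a $dd$-sequence on $M$, then for all $n\in\mathbb Z_{>0}^d$,
\[
I_M(x^n)=\sum_F u_F\,n_F\qquad\text{and}\qquad J_M(x^n)=\sum_F\rho(F)\,u_F\,n_F .
\]
\item[(2)] The function $J_M(x^n)$ is a flag polynomial if and only if $x$ is a $dd$-sequence on $\ol M$.
\end{enumerate}
\end{mainthm}

The third theorem is the optimal form of \eqref{eq:MQ}. It holds coefficient by coefficient.

\begin{mainthm}\label{C}
Let the system of parameters $x$ be a $dd$-sequence on $M$. Write
\[
I_M(x^n)=\sum_{i=0}^{d-1}a_i\,n_1\cdots n_i,\qquad J_M(x^n)=\sum_{i=0}^{d-1}b_i\,n_1\cdots n_i .
\]
\begin{enumerate}
\item[(1)] We have $0\le b_i\le(d-i-1)a_i$ for all $i$. Hence $J_M(x)\le(d-1)I_M(x)$.
\item[(2)] Suppose that $M$ is unmixed and satisfies $(S_k)$, where $1\le k\le d$. Then $a_i=b_i=0$ for $i\ge d-k$, and $k\,a_i\le(d-i-k)\,b_i$ for $i<d-k$. Hence
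\[
I_M(x)\le\frac{d-k}{k}\,J_M(x).
\]
In particular, $I_M(x)\le(d-1)J_M(x)$ for every unmixed $M$.
\end{enumerate}
All these constants are optimal. The constants $d-1$ and $(d-k)/k$ are optimal even for $C$-systems.
\end{mainthm}

\subsection*{Conventions}

Let $z=z_1,\dots,z_r$ be elements of $\m$ and $L$ a finitely generated module with $\ell(L/zL)<\infty$. In terms of Koszul homology, put
\[
\chi_j(z;L)=\sum_{p\ge j}(-1)^{p-j}\ell H_p(z;L),\qquad e(z;L)=\chi_0(z;L).
\]
Thus $\chi_1(z;L)=\ell(L/zL)-e(z;L)$. We use the standard properties of the multiplicity symbol $e$ \cite[Section 4.7]{BH}. It is nonnegative, additive in $L$, and multiplicative in the exponents of the $z_i$. It is the Hilbert--Samuel multiplicity if $\dim L=r$, and zero if $\dim L<r$. Moreover $e(\emptyset;L)=\ell(L)$, and
\begin{equation}\label{eq:mult}
e(z,y;L)=e(z;L/yL)-e(z;0:_Ly).
\end{equation}

The sequence $z$ is \emph{filter-regular} on $L$ if $0:_{L/(z_1,\dots,z_{i-1})L}z_i$ has finite length for all $i$. In that case $H_p(z_1,\dots,z_i;L)$ has finite length for all $p\ge1$ and all $i$, and the Koszul long exact sequence gives
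\begin{equation}\label{eq:filter}
\chi_1(z;L)=\ell\bigl(0:_{L/(z_1,\dots,z_{r-1})L}z_r\bigr).
\end{equation}

\section{$J$ as an Euler characteristic}

Embeddings of unmixed modules into free modules over a Gorenstein ring are a familiar tool for Hilbert coefficients; see \cite{G}. We use a particular embedding, the classical universal pushforward. It gives an analogue of \cite[Theorem 4.3]{MQ} that needs no Macaulayfication.

Write $R/\Ann M=S/\mathfrak j$, where $S$ is a complete Gorenstein local ring of dimension $d$. Every system of parameters $x$ of $M$ lifts to a system of parameters of $S$. Indeed, suppose that $x_1,\dots,x_{i-1}$ have been lifted to part of a system of parameters. No minimal prime of $(x_1,\dots,x_{i-1})S$ contains both $\mathfrak j$ and a lift of $x_i$, because $\dim M/(x_1,\dots,x_i)M=d-i$. By prime avoidance, some lift of $x_i$ avoids all these primes. We denote the lifted system again by $x$.

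Choose generators $g_1,\dots,g_r$ of $\Hom_S(M,S)$. Let $g=(g_1,\dots,g_r)\colon M\to S^r$, and let $N$ be the cokernel of $g$.

\begin{lemma}\label{lem:push}
We have $H^{d-1}_\m(N)=0$, and $H^i_\m(N)\cong H^{i+1}_\m(\ol M)$ for $i\le d-2$. For every system of parameters $x$ of $S$,
\[
J_M(x)=J_{\ol M}(x)=\chi_1(x;N),\qquad I_{\ol M}(x)=\chi_2(x;N).
\]
\end{lemma}

\begin{proof}
At each minimal prime of $S$ the local ring is self-injective, so $g$ becomes injective there. Hence $\dim\ker g<d$. Since $S^r$ has no nonzero submodule of dimension less than $d$, we get an exact sequence
\begin{equation}\label{eq:push}
0\to\ol M\to S^r\to N\to0 .
\end{equation}
The map $\Hom_S(g,S)$ is surjective. By local duality, $H^d_\m(M)=H^d_\m(\ol M)\to H^d_\m(S^r)$ is injective. The statements on local cohomology now follow from \eqref{eq:push}.

The map $S^r/xS^r\to H^d_\m(S^r)$ is also injective. Therefore the kernel $(x)^{\lim}_M$ of $M\to M/xM\to H^d_\m(M)$ equals $g^{-1}(xS^r)$. It follows that
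\[
\ell\bigl(M/(x)^{\lim}_M\bigr)=\ell(S^r/xS^r)-\ell(N/xN)=e(x;M)+e(x;N)-\ell(N/xN).
\]
So $J_M(x)=\chi_1(x;N)$, and the same argument applies to $\ol M$. Finally, \eqref{eq:push} gives $H_p(x;\ol M)\cong H_{p+1}(x;N)$ for $p\ge1$. Hence $I_{\ol M}(x)=\chi_2(x;N)$.
\end{proof}

\section{Arbitrary systems of parameters}

In this section, $\alpha\lesssim\beta$ means that $\alpha\le C\beta$ for a constant $C$ independent of the system of parameters. We write $\alpha\asymp\beta$ if $\alpha\lesssim\beta\lesssim\alpha$.

\begin{proposition}\label{prop:chi}
Let $(S,\m)$ be a complete local ring of dimension $d\ge1$, let $N$ be a finitely generated $S$-module, and put $\fc=\bigcap_{i<d}\Ann H^i_\m(N)$. As $x$ ranges over all systems of parameters of $S$,
\[
\chi_1(x;N)\ \asymp\ \sum_{p\ge1}\ell H_p(x;N)\ \asymp\ \ell\bigl(S/(\fc+(x))\bigr).
\]
\end{proposition}

The proof uses three known uniformity theorems. In the first two, $\p$ is a fixed prime of $S$.
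\begin{enumerate}
\item[(U1)] We have $e(Q;S/\p)\asymp\ell(S/(\p+Q))$, uniformly over all $\m$-primary ideals $Q$. This is Lech's inequality together with \cite[Theorem A]{K}.
\item[(U2)] We have $\ell H_p(y;S/\p)\lesssim\ell(S/(\p+(y)))$, uniformly over all $p$ and all systems of parameters $y$ of $S/\p$ \cite[Theorem B]{K}.
\item[(U3)] For each ideal $\fb$ there is an integer $\kappa$ such that $Q^\kappa\subseteq Q'+\fb$ whenever $Q'$ is a reduction of $Q$ modulo $\fb$. For radical $\fb$, this follows from Huneke's uniform Brian\c con--Skoda theorem for the complete reduced ring $S/\fb$ \cite[Theorem 4.13]{H}. The general case follows because $\fb$ contains a power of $\sqrt\fb$.
\end{enumerate}
We also use the elementary inequality
\begin{equation}\label{eq:nil}
\ell(L)\le\kappa\,\ell(0:_Ly)=\kappa\,\ell(L/yL)\qquad\text{if }\ell(L)<\infty\text{ and }y^\kappa L=0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:chi}]
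Let $K^q$ be the Matlis dual of $H^q_\m(N)$. If $S$ is a quotient of the complete regular local ring $A$, then $K^q=\Ext_A^{\dim A-q}(N,A)$. This module is finitely generated, of dimension at most $q$. Its formation commutes with passage to the completion of $S[t]_{\m S[t]}$, and that extension preserves lengths. So we may assume that the residue field is infinite.

Put
\[
Q=(x),\qquad h=\sum_{p\ge1}\ell H_p(x;N),\qquad \lambda=\ell(S/(\fc+Q)).
\]
Fix prime filtrations of $S/\fc,K^0,\dots,K^{d-1}$, and let $\mathcal P$ be the finite set of primes that occur. Each of them contains $\fc$. For $0\le i<d$ put
\[
\fb_i=\Bigl(\bigcap_{q\le i}\Ann K^q\Bigr)^{2^i},\qquad\text{so that }\dim S/\fb_i\le i .
\]
Let $\mathcal B$ consist of the primes in $\mathcal P$ and those $\fb_i$ that are proper ideals. This finite set does not depend on $x$.

The numbers $\chi_1(x;N)$, $h$ and $\lambda$ depend only on $Q$. We may therefore take $x_1,\dots,x_d$ to be successive general generators of $Q$. Then $x$ is filter-regular on $N$. Also, for each $\fb\in\mathcal B$, the ideal $(x_1,\dots,x_s)$ with $s=\dim S/\fb$ is a reduction of $Q$ modulo $\fb$. By (U3) there is $\kappa\ge1$, independent of $Q$, such that
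\begin{equation}\label{eq:BS}
Q^\kappa\subseteq\fb+(x_1,\dots,x_{\dim S/\fb})\qquad\text{for all }\fb\in\mathcal B .
\end{equation}

\medskip\noindent\emph{Step 1: $h\lesssim\lambda$.}
There is a spectral sequence
\[
H^p(x;H^q_\m(N))\Rightarrow H^{p+q}(x;N)\cong H_{d-p-q}(x;N),
\]
and $H^p(x;H^q_\m(N))$ is Matlis dual to $H_p(x;K^q)$. Hence $h\le\sum_{q<d}\sum_p\ell H_p(x;K^q)$. By the prime filtrations, it suffices to bound $\sum_p\ell H_p(x;S/\p)$ for each $\p\in\mathcal P$. Let $s=\dim S/\p$ and $y=x_1,\dots,x_s$. By (U2) and (U1),
\[
\sum_p\ell H_p(x;S/\p)\le2^{d-s}\sum_p\ell H_p(y;S/\p)\lesssim e(y;S/\p)=e(Q;S/\p)\lesssim\ell(S/(\p+Q))\le\lambda .
\]

\medskip\noindent\emph{Step 2: $\lambda\lesssim h$.}
By the prime filtration of $S/\fc$ and (U1), it suffices to prove $e(Q;S/\p)\lesssim h$ for each $\p\in\mathcal P$. Let $s=\dim S/\p$. Since $\p\supseteq\fc$, we have $(K^q)_\p\ne0$ for some $q<d$. By local duality, $H^{q-s}_{\p S_\p}(N_\p)\ne0$. So
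\[
\delta:=\depth N_\p\le d-s-1 .
\]
Fix generators $f=f_1,\dots,f_m$ of $\p$, and put $r=m-\delta$. Define
\[
D_i=\begin{cases}H_r(f,x_1,\dots,x_i;N),&0\le i\le s,\\ H_{r+i-s}(f,x_1,\dots,x_i;N),&s\le i\le d.\end{cases}
\]
The module $D_i$ is killed by $\p+(x_1,\dots,x_i)$. Depth sensitivity of the Koszul complex gives $(D_0)_\p\ne0$. Hence
\[
e(x_1,\dots,x_s;D_0)\ge e(x_1,\dots,x_s;S/\p)=e(Q;S/\p).
\]

For $i<s$, the module $D_i/x_{i+1}D_i$ embeds in $D_{i+1}$. By \eqref{eq:mult},
\[
e(x_{i+2},\dots,x_s;D_{i+1})\ge e(x_{i+1},\dots,x_s;D_i).
\]
It follows that $\ell(D_s)\ge e(Q;S/\p)$.

For $s\le i<d$, the module $D_{i+1}$ maps onto $0:_{D_i}x_{i+1}$, and $Q^\kappa D_i=0$ by \eqref{eq:BS}. So \eqref{eq:nil} gives $\ell(D_i)\le\kappa\,\ell(D_{i+1})$. Therefore $e(Q;S/\p)\le\kappa^{d-s}\ell(D_d)$.

Finally, removing $f_1,\dots,f_m$ one at a time by Koszul long exact sequences gives
\[
\ell(D_d)\le\sum_{a=0}^m\binom ma\,\ell H_{r+d-s-a}(x;N)\le2^mh .
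\]
The last inequality holds because $r+d-s-a\ge d-s-\delta\ge1$.

\medskip\noindent\emph{Step 3: $h\asymp\chi_1(x;N)$.}
Clearly $\chi_1(x;N)\le h$. For $0\le i<d$ put
\[
N_i=N/(x_1,\dots,x_i)N,\qquad B_i=H^0_\m(N_i),\qquad c_i=\ell(0:_{N_i}x_{i+1})=\ell(B_i/x_{i+1}B_i).
\]
Filter-regularity gives exact sequences $H^q_\m(N_j)\to H^q_\m(N_{j+1})\to H^{q+1}_\m(N_j)$. By induction on $j\le i$, the ideal $(\bigcap_{q\le i}\Ann K^q)^{2^j}$ kills $H^p_\m(N_j)$ for all $p\le i-j$. Thus $\fb_iB_i=0$, and \eqref{eq:BS} gives $Q^\kappa B_i=0$.

Let $i\le d-2$. Since $x_{i+1}$ is a nonzerodivisor on $N_i/B_i$, the module $B_i/x_{i+1}B_i$ embeds in $B_{i+1}$. By \eqref{eq:nil},
\[
c_i\le\ell(B_{i+1})\le\kappa\,c_{i+1}.
\]
The numbers $h_i=\sum_{p\ge1}\ell H_p(x_1,\dots,x_i;N)$ satisfy $h_0=0$ and $h_{i+1}\le2h_i+c_i$. Also $c_{d-1}=\chi_1(x;N)$ by \eqref{eq:filter}. Hence
\[
h=h_d\le\sum_{i=0}^{d-1}(2\kappa)^{d-1-i}\,\chi_1(x;N).\qedhere
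\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $S$ and $N$ as in Lemma \ref{lem:push}. Since $M=\ol M$, that lemma gives
\[
\bigcap_{i<d}\Ann_SH^i_\m(N)=\bigcap_{i<d}\Ann_SH^i_\m(M).
\]
The quotient of $S$ by this ideal is $R/\fc(M)$. Now apply Proposition \ref{prop:chi} to both $N$ and $M$, using $J_M(x)=\chi_1(x;N)$ and $I_M(x)=\chi_1(x;M)$.
\end{proof}

\section{Colon modules of a $dd$-sequence}

In this section the system of parameters $x$ is a $dd$-sequence on $M$. Intervals such as $[i,j]$ and $(j,d]$ consist of integers. For $\Lambda\subseteq[1,d]$ write
\[
x_\Lambda M=\sum_{s\in\Lambda}x_sM,\qquad x^n_\Lambda M=\sum_{s\in\Lambda}x_s^{n_s}M .
\]
A module of the form $L=M/x^n_\Lambda M$ will be called a \emph{$\Lambda$-quotient}. Put $T_j(L)=0:_Lx_j$.

The $dd$-property is preserved by taking powers, by deleting an element, and by factoring out an element \cite[Remark 3.3, Proposition 3.4, Corollary 3.5]{CC}. So, for a $\Lambda$-quotient $L$ and indices $i\le j$ outside $\Lambda$,
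\begin{equation}\label{eq:D}
0:_Lx_j^a=T_j(L)\ \text{ for all }a\ge1,\qquad T_i(L)\subseteq T_j(L).
\end{equation}
In particular, $T_i(L)$ is killed by a power of $(x_i,\dots,x_d)$. This ensures that all multiplicities below, including the $u_F$, are defined. We also have
\begin{equation}\label{eq:meet}
T_i(L)\cap x_\Gamma L=0\qquad\text{for }i\notin\Lambda\text{ and }\Gamma\subseteq[i,d]\setminus\Lambda .
\end{equation}
Indeed, $T_i(L)\cap x_sL\subseteq T_s(L)\cap x_sL=0$ for $s\in\Gamma$. Now factor out the elements $x_s$ one at a time, taking $x_i$ last if it occurs.

\begin{lemma}\label{lem:two}
Let $L$ be a $\Lambda$-quotient and let $i<j$ lie outside $\Lambda$. There is a module $C_{ij}(L)$ such that, for all $a,b\ge1$, the natural maps give exact sequences
\begin{gather}
0\to T_i(L)\to T_i(L/x_j^bL)\to C_{ij}(L)\to0,\label{eq:s1}\\
0\to T_j(L)/x_i^aT_j(L)\to T_j(L/x_i^aL)\to C_{ij}(L)\to0.\label{eq:s2}
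\end{gather}
\end{lemma}

\begin{proof}
Injectivity in \eqref{eq:s1} follows from \eqref{eq:meet}. If $x_i^au\in T_j(L)$, then $x_ju\in T_i(L)\subseteq T_j(L)$, so $u\in T_j(L)$. This proves injectivity in \eqref{eq:s2}. By \eqref{eq:D}, the two cokernels are
\[
\frac{x_j^bL:_Lx_i^a}{x_j^bL+(0:_Lx_i^a)}\qquad\text{and}\qquad\frac{x_i^aL:_Lx_j^b}{x_i^aL+(0:_Lx_j^b)} .
\]
They are isomorphic: the class of $u$ corresponds to the class of $v$ when $x_i^au=x_j^bv$. The first is independent of $a$ and the second is independent of $b$. So their isomorphism class is independent of both.
\end{proof}

For a nonempty set $F\subseteq[1,d]$ with $i=\min F$, define
\[
\tau_F=e\bigl(x_1,\dots,x_{i-1};\,T_i(M/x^n_{F\setminus\{i\}}M)\bigr).
\]
This does not depend on $n$, as one sees from \eqref{eq:s1} by changing one exponent at a time.

\begin{lemma}\label{lem:length}
For $j\in[1,d]$ and $\Gamma\subseteq(j,d]$,
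\[
\ell\,T_j\bigl(M/x^n_{[1,j)\cup\Gamma}M\bigr)=\sum_{i=1}^jn_1\cdots n_{i-1}\,\tau_{[i,j]\cup\Gamma}.
\]
\end{lemma}

\begin{proof}
For $1\le i\le j$ let $\varepsilon_i(-)=e(x_1^{n_1},\dots,x_{i-1}^{n_{i-1}};-)$, and put
\[
\varphi_i=\varepsilon_i\bigl(T_j(M/x^n_{[i,j)\cup\Gamma}M)\bigr).
\]
Then $\varphi_1$ is the required length, and $\varphi_j=n_1\cdots n_{j-1}\tau_{\{j\}\cup\Gamma}$.

For $i<j$ take $L=M/x^n_{(i,j)\cup\Gamma}M$. Lemma \ref{lem:two} gives
\[
\varphi_i=\varepsilon_i\bigl(T_j(L)/x_i^{n_i}T_j(L)\bigr)-\varepsilon_i\bigl(T_i(L)\bigr)+\varepsilon_i\bigl(T_i(L/x_jL)\bigr).
\]
Since $0:_{T_j(L)}x_i^{n_i}=T_i(L)$, the first two terms together equal $\varphi_{i+1}$ by \eqref{eq:mult}. The third term is $n_1\cdots n_{i-1}\tau_{[i,j]\cup\Gamma}$. Summing over $i$ proves the lemma.
\end{proof}

Part (1) of the next lemma is modelled on the colon formula of Goto and Yamagishi \cite{GY}; see also \cite{CNam} for related decompositions. Part (2) is what we need to compute the limit closure.

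\begin{lemma}\label{lem:split}
Let $L$ be a $\Lambda$-quotient, let $j\notin\Lambda$ and $\Gamma\subseteq(j,d]\setminus\Lambda$, and let $t\ge1$. For $s\in\Gamma$ let $y_s$ be a positive power of $x_s$. For $\Delta\subseteq\Gamma$ put
\[
\pi_\Delta=\prod_{s\in\Delta}y_s^t,\qquad Z_\Delta=\Bigl(\sum_{s\in\Delta}y_sL\Bigr):_Lx_j,\qquad L_\Delta=L\Big/\sum_{s\in\Delta}y_s^{t+1}L .
\]
Let $W_\Delta\subseteq T_j(L_\Delta)$ be the image of $\pi_\Delta Z_\Delta$. Then:
\begin{enumerate}
\item[(1)] the natural map $\bigoplus_{\Delta\subseteq\Gamma}W_\Delta\to T_j(L_\Gamma)$ is an isomorphism;
\item[(2)] $T_j(L_\Gamma)\cap(\pi_\Gamma,x_j)L_\Gamma=W_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove surjectivity in (1) by induction on $|\Gamma|$, for all $L$ at once. The case $\Gamma=\emptyset$ is trivial. Let $\Gamma=\Gamma'\sqcup\{s\}$, and let $u\in L_{\Gamma'}$ represent an element of $T_j(L_\Gamma)$. Then $x_ju=y_s^{t+1}v$ for some $v\in L_{\Gamma'}$. By \eqref{eq:D}, applied to $L_{\Gamma'}/x_jL_{\Gamma'}$, we have $y_sv=x_jw$ for some $w\in L_{\Gamma'}$. Thus $x_j(u-y_s^tw)=0$ and $x_jw\in y_sL_{\Gamma'}$.

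Apply the induction hypothesis to $L$ and to $L/y_sL$. In $L_{\Gamma'}$ we obtain
\[
u-y_s^tw\in\sum_{\Delta\subseteq\Gamma'}\pi_\Delta Z_\Delta,\qquad w\in y_sL_{\Gamma'}+\sum_{\Delta\subseteq\Gamma'}\pi_\Delta Z_{\Delta\cup\{s\}} .
\]
So the class of $u$ in $L_\Gamma$ lies in the image of $\sum_{\Delta\subseteq\Gamma}\pi_\Delta Z_\Delta$. This proves surjectivity.

Now let $w_\Delta\in W_\Delta$ for $\Delta\subseteq\Gamma$, and suppose that the sum of their images lies in $(\pi_\Gamma,x_j)L_\Gamma$. We claim that $w_\Delta=0$ for all $\Delta\ne\Gamma$. Otherwise choose $\Delta\ne\Gamma$ minimal with $w_\Delta\ne0$, and consider the projection
\[
L_\Gamma\to L_\Delta/x_{\{j\}\cup(\Gamma\setminus\Delta)}L_\Delta .
\]
It kills $(\pi_\Gamma,x_j)L_\Gamma$ and the image of every $w_{\Delta'}$ with $\Delta'\not\subseteq\Delta$. The $w_{\Delta'}$ with $\Delta'\subsetneq\Delta$ vanish by minimality. Hence $w_\Delta\in T_j(L_\Delta)\cap x_{\{j\}\cup(\Gamma\setminus\Delta)}L_\Delta$, which is zero by \eqref{eq:meet}. This contradiction proves the claim.

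Since $W_\Gamma$ is a submodule of $\pi_\Gamma L_\Gamma$, the claim gives injectivity in (1). Together with surjectivity, it also gives (2).
\end{proof}

Take $L=M$, $y_s=x_s$ and $t=1$ in Lemma \ref{lem:split}(1). Then $W_\Delta=W(\{j\}\cup\Delta)$, and so
\begin{equation}\label{eq:tau}
\tau_F=\sum_{\min F\in E\subseteq F}u_E .
\end{equation}
Lemma \ref{lem:length} now takes the form
\begin{equation}\label{eq:length}
\ell\,T_j\bigl(M/x^n_{[1,j)\cup\Gamma}M\bigr)=\sum_{\substack{\min F\le j\\ F\cap(j,d]\subseteq\Gamma}}u_F\,n_F .
\end{equation}
The right side involves only the exponents $n_1,\dots,n_{j-1}$.

\section{Proof of Theorem \ref{B}}

(1) By \eqref{eq:D}, the sequence $x^n$ is filter-regular on $M$. So \eqref{eq:filter}, together with \eqref{eq:length} for $j=d$, gives $I_M(x^n)=\sum_Fu_Fn_F$.

Put $y_s=x_s^{n_s}$. Choose $t\ge1$ such that $(y)^{\lim}_M=(y_1^{t+1},\dots,y_d^{t+1})M:_M(y_1\cdots y_d)^t$. For $0\le j\le d$ let
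\[
V_j=M/(y_1,\dots,y_j,y_{j+1}^{t+1},\dots,y_d^{t+1})M,\qquad P_j=(y_{j+1}\cdots y_d)^t\,V_j .
\]
Multiplication by $y_j^t$ defines a map $V_j\to V_{j-1}$, which carries $P_j$ onto $P_{j-1}$. We have $P_d=M/yM$ and $P_0\cong M/(y)^{\lim}_M$. Therefore
\begin{equation}\label{eq:tele}
I_M(y)+J_M(y)=\sum_{j=1}^d\ell\bigl(\ker(P_j\to P_{j-1})\bigr).
\end{equation}

Fix $j$. We use the notation of Lemma \ref{lem:split} with $L=M/(y_1,\dots,y_{j-1})M$ and $\Gamma=(j,d]$. Then
\[
V_j=L_\Gamma/y_jL_\Gamma,\qquad V_{j-1}=L_\Gamma/y_j^{t+1}L_\Gamma,\qquad P_j=\pi_\Gamma V_j .
\]
By \eqref{eq:D}, the kernel of $V_j\to V_{j-1}$ is the image of $T_j(L_\Gamma)$. By \eqref{eq:meet}, the module $T_j(L_\Gamma)$ maps injectively to $V_j$. Hence
\[
\ker(P_j\to P_{j-1})\cong T_j(L_\Gamma)\cap(\pi_\Gamma,y_j)L_\Gamma=W_\Gamma .
\]
The last equality follows from Lemma \ref{lem:split}(2) and the inclusion $W_\Gamma\subseteq\pi_\Gamma L_\Gamma$.

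For every $\Delta\subseteq\Gamma$, Lemma \ref{lem:split}(1) and \eqref{eq:length} give
\[
\sum_{\Delta'\subseteq\Delta}\ell(W_{\Delta'})=\ell\,T_j(L_\Delta)=\sum_{\substack{\min F\le j\\ F\cap\Gamma\subseteq\Delta}}u_Fn_F .
\]
By M\"obius inversion on the subsets of $\Gamma$,
\[
\ell(W_\Gamma)=\sum_{\substack{\min F\le j\\ (j,d]\subseteq F}}u_Fn_F .
\]
A given $F$ satisfies these two conditions for exactly $1+\rho(F)$ values of $j$. So \eqref{eq:tele} equals $\sum_F(1+\rho(F))u_Fn_F$. Subtracting $I_M(x^n)$ proves (1).

\medskip
(2) Suppose that $x$ is a $dd$-sequence on $\ol M$. Then $J_M(x^n)=J_{\ol M}(x^n)$ is a flag polynomial by (1).

Conversely, suppose that $J_M(x^n)$ is a flag polynomial. Take $S$ and $N$ as in Lemma \ref{lem:push}, and put $N'=N\oplus S$. Then $x$ is a system of parameters of $N'$, and
\[
\chi_1(x^n;N')=J_M(x^n),\qquad\chi_2(x^n;N')=I_{\ol M}(x^n).
\]
By \eqref{eq:CC}, $x$ is a $dd$-sequence on $N'$. For a system of parameters that is a $dd$-sequence, every $\chi_j(x^n;N')$ with $j\ge1$ is a flag polynomial \cite[Theorem 1.3]{CC}. So $I_{\ol M}(x^n)$ is a flag polynomial. By \eqref{eq:CC} again, $x$ is a $dd$-sequence on $\ol M$.\qed

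\section{Proof of Theorem \ref{C}}

By Theorem \ref{B},
\begin{equation}\label{eq:coef}
a_i=\sum_{\min F=i+1}u_F,\qquad b_i=\sum_{\min F=i+1}\rho(F)\,u_F .
\end{equation}
Part (1) follows, because $u_F\ge0$ and $0\le\rho(F)\le d-\min F$.

Assume now that $M$ is unmixed and satisfies $(S_k)$. Then any $r\le k$ of the elements $x_s$ form an $M$-regular sequence. Indeed, if $\p\in\operatorname{Supp}M$ contains them, then $\dim R/\p\le d-r$. As $M$ is equidimensional and $R$ is catenary, $\dim M_\p\ge r$. Hence $\depth M_\p\ge r$.

The sets $F$ with $\rho(F)=0$ contribute to $I$ but not to $J$. The following symmetry controls their contribution.

\begin{lemma}\label{lem:sym}
We have $u_F=0$ if $|F|\le k$. For a nonempty set $G$, the number $u_{G\cup B}$ is the same for all $k$-element subsets $B\subseteq(\max G,d]$.
\end{lemma}

\begin{proof}
If $|F|\le k$, then $(x_s)_{s\in F}$ is $M$-regular in any order. So $\tau_F=0$, and $u_F=0$ by \eqref{eq:tau}.

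For the second statement it suffices to change one element of $B$. Let $B_0\subseteq(\max G,d]$ have $k-1$ elements, and let $a\ne b$ lie in $(\max G,d]\setminus B_0$. Put $F_0=G\cup B_0$. We first show that
\begin{equation}\label{eq:ab}
T_a(M/x_\Lambda M)=T_b(M/x_\Lambda M)\qquad\text{for all }\Lambda\subseteq F_0 .
\end{equation}

Order the elements $x_s$, $s\in\Lambda\cup\{b\}$, so that those with $s\in B_0\cup\{b\}$ come first. There are at most $k$ of these, so they form an $M$-regular sequence. Each remaining index $s$ lies in $G$, so $s<a$. By \eqref{eq:D}, $x_a$ kills the annihilator of $x_s$ in the quotient of $M$ by the preceding elements. Thus the whole sequence is weakly regular on $M[1/x_a]$.

It follows that $H_1((x_s)_{s\in\Lambda\cup\{b\}};M)$ is killed by a power of $x_a$. So is its quotient $T_b(M/x_\Lambda M)$. By \eqref{eq:D} we get $T_b(M/x_\Lambda M)\subseteq T_a(M/x_\Lambda M)$. Exchanging $a$ and $b$ proves \eqref{eq:ab}.

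Let $i=\min G$. For a set $E$ with $i\in E\subseteq F_0$, put $L=M/x_{E\setminus\{i\}}M$. By \eqref{eq:s2}, $C_{ia}(L)$ is the cokernel of $T_a(L)\to T_a(L/x_iL)$. So \eqref{eq:ab} gives $C_{ia}(L)\cong C_{ib}(L)$. On the other hand, \eqref{eq:s1} and \eqref{eq:tau} give
\[
e\bigl(x_1,\dots,x_{i-1};C_{ia}(L)\bigr)=\tau_{E\cup\{a\}}-\tau_E=\sum_{i\in E'\subseteq E}u_{E'\cup\{a\}},
\]
and likewise for $b$. By induction on $|E|$, we get $u_{E\cup\{a\}}=u_{E\cup\{b\}}$ for all such $E$. Take $E=F_0$.
\end{proof}

Suppose first that $i\ge d-k$. Every $F$ with $\min F=i+1$ then has at most $k$ elements, so $a_i=b_i=0$.

Now let $i<d-k$. Only sets with more than $k$ elements contribute to \eqref{eq:coef}. Each such set is uniquely $G\cup B$, where $B$ consists of its $k$ largest elements and $G$ of the others. Fix $G$ with $\min G=i+1$ and $m:=d-\max G\ge k$. Note that $m\le d-i-1$. Let $v_G\ge0$ be the common value of the $u_{G\cup B}$ given by Lemma \ref{lem:sym}.

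The sets $G\cup B$ contribute $\binom mk v_G$ to $a_i$. For $1\le r\le k$, exactly $\binom{m-r}{k-r}$ of the sets $B$ contain $(d-r,d]$, and for these $\rho(G\cup B)\ge r$. So the contribution to $b_i$ is at least
\[
\sum_{r=1}^k\binom{m-r}{k-r}v_G=\binom m{k-1}v_G .
\]
Since
\[
k\binom mk=(m-k+1)\binom m{k-1}\le(d-i-k)\binom m{k-1},
\]
summing over $G$ gives $k\,a_i\le(d-i-k)\,b_i$. This proves (2). Optimality is shown in Example \ref{ex:sharp}.\qed

\section{Sharpness}

Let $K$ be a field and $R=S=K[[x_1,\dots,x_d]]$, with $d\ge2$.

\begin{example}\label{ex:sharp}
Let $0\le i\le d-2$, put $c=d-i$, and let $1\le k\le c-1$. Put $X=R/(x_{i+1},\dots,x_d)$. Let $M$ be the $k$-th syzygy of $X$ and $N$ the $(k-1)$-st. Then $M$ is unmixed of dimension $d$ and satisfies $(S_k)$.

We have $\Ext^1_R(N,R)=\Ext^k_R(X,R)=0$. So the sequence $0\to M\to R^r\to N\to0$ is of the kind used in Lemma \ref{lem:push}. Since $\ell H_p(x^n;X)=\binom cp n_1\cdots n_i$, that lemma gives
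\[
I_M(x^n)=\chi_{k+1}(x^n;X)=\binom{c-1}{k}n_1\cdots n_i,\qquad
J_M(x^n)=\chi_k(x^n;X)=\binom{c-1}{k-1}n_1\cdots n_i .
\]
By \eqref{eq:CC}, $x$ is a $dd$-sequence on $M$. We have $k\,a_i=(d-i-k)\,b_i\ne0$. For $k=c-1$ we also have $b_i=(d-i-1)a_i$. Thus the coefficient bounds in Theorem \ref{C} are attained.

For $i=0$ we have $X=K$, and the computation is valid for every system of parameters. In particular it is valid for $C$-systems. Hence the constants $(d-k)/k$ and $d-1$ are attained by $C$-systems.
\end{example}

\begin{example}\label{ex:arbitrary}
For arbitrary systems of parameters, neither $I/J$ nor $J/I$ is bounded in terms of $d$. Let $M\ne0$ be torsion-free with no free summand, and let $x$ be the sequence of variables. Every map $M\to R$ has image in $\m=(x)$. So the proof of Lemma \ref{lem:push} gives $(x)^{\lim}_M=M$. Hence
\[
J_M(x)=\rank M,\qquad I_M(x)=\ell(M/\m M)-\rank M .
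\]
Let $t\ge1$ and $r=\binom{t+d-1}{d-1}$. For $M=\m^t$ we get $(I,J)=(r-1,1)$.

Next let $M$ be the cokernel of the map $R\to R^r$ given by the monomials of degree $t$. It has depth $d-1\ge1$ and is free on the punctured spectrum, so it is torsion-free. It has no free summand, because every relation on these monomials has coefficients in $\m$. Here $(I,J)=(1,r-1)$.

Thus the constant in Theorem \ref{A} must depend on $M$, and the hypothesis on $x$ in Theorem \ref{C} cannot be dropped.
\end{example}

\end{document}
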